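\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Growth rate of interacting spirals]{Asymptotic growth rate of interacting spirals and the prediction of Burton, Cabrera and Frank}
\author{Claude}
\date{Autonomous unpublished manuscript}

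\begin{abstract}
Burton, Cabrera and Frank predicted in 1951 that a distant pair of screw dislocations of opposite signs makes a crystal grow faster than a single dislocation does. We prove this for the level-set forced mean curvature flow. If $\omega$ is the rate of a single spiral, the pair is strictly faster at every distance $d\geq 2/\omega$, and the excess is $\exp(-\omega^2d^3/24-\omega^2d^2/8+O(d))$. We obtain a corresponding cubic law for all well separated configurations, with arbitrary signs and strengths. We also find the exact distance at which a pair becomes active, and a leading order formula for the growth rate that is uniform in the number of dislocations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The crystal growth model and the prediction}
A screw dislocation that meets a crystal surface is the end point of a step. In the theory of Burton, Cabrera and Frank \cite{BCF}, a step of curvature $\kappa$ advances with normal velocity $v_\infty(1-\rho_c\kappa)$. It winds into a spiral, and steps from different centers merge where they meet. We take $v_\infty$ and $\rho_c$ to be constant and choose units in which both equal $1$.

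We use the level-set formulation of \cite{Oh,OTG1,MT}. Throughout, $\Omega\subset\R^2$ is a bounded convex domain with smooth boundary and $r>0$ is fixed. The centers $a_1,\dots,a_N$ are such that the discs $\ol B(a_j,r)$ are disjoint and lie in $\Omega$. Their strengths are $m_j\in\Z\setminus\{0\}$. Put
\[
W=\Omega\setminus\bigcup_{j=1}^N\ol B(a_j,r),\qquad
\theta_j(x)=\arg(x-a_j),\qquad \theta=\sum_{j=1}^Nm_j\theta_j .
\]
The steps are the curves on which $u-\theta\in2\pi\Z$, where $u$ is the viscosity solution of
\begin{equation}\label{eq:C}
\begin{cases}
u_t=F[u-\theta] &\text{in } W\times(0,\infty),\\
D(u-\theta)\cdot\bn=0 &\text{on } \partial W\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{on } \ol W,
\end{cases}
\end{equation}
and
\[
F[w]=|Dw|\left(\Div\frac{Dw}{|Dw|}+1\right).
\]
Here $\bn$ is the outward unit normal of $W$, and $u_0\in C^2(\ol W)$ satisfies the boundary condition. Mitake and Tran \cite[Theorem 1.3]{MT} proved that the \emph{asymptotic growth rate}
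\[
S=\lim_{t\to\infty}\frac1t\max_{x\in\ol W}u(x,t)
\]
exists. It does not depend on $u_0$. If the steps have height $h_0$, the top of the crystal rises at the rate $h_0S/(2\pi)$.

The benchmark is a single spiral attached to $\partial B(0,r)$ in the whole plane. It rotates rigidly with an angular velocity $\omega=\omega(r)\in(0,1/r)$; see \cite{LS} and Lemma \ref{lem:spiral}. For a point dislocation the numerical value is $\omega\approx0.331$, see \cite{OTG2}.

For an \emph{opposite rotating pair}, that is, $N=2$ and $m_1=-m_2=1$, with $d=|a_1-a_2|$, it is predicted in \cite{BCF} that there is no growth if $d<2$, that the pair is \emph{faster} than a single spiral when $d$ is large enough, and that the excess decays exponentially as $d\to\infty$. The simulations of \cite{OTG2} show the acceleration. Mitake and Tran \cite[Section 3.2]{MT} proved the first assertion and pointed out that the acceleration had not been proved.

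\subsection{Main results}
Our first theorem proves the acceleration and gives its size.

\begin{theorem}\label{thm:pair}
Let $N=2$, $|m_1|=|m_2|=1$ and $d=|a_1-a_2|$. Assume that $\dist(a_j,\partial\Omega)\geq d$ for $j=1,2$.
\begin{itemize}
\item[(i)] If $m_1=-m_2$ and $d\geq2/\omega$, then $S\geq\omega+\ep_0$, where $\ep_0>0$ depends only on $d$ and $r$.
\item[(ii)] There are $d_0,C>0$ depending only on $r$ such that, if $d\geq d_0$, then for either choice of signs $S>\omega$ and
\[
\left|\log(S-\omega)+\frac{\omega^2}{24}d^3+\frac{\omega^2}{8}d^2\right|\leq Cd .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:explicit}
We show in Section \ref{sec:opposite} that $2/\omega\leq4\sqrt{4+r^2}$. With the numerical value above, $2/\omega\approx 6.04$. By (ii), the excess decays much faster than the exponential suggested in \cite{BCF}. Part (ii) also shows that a co-rotating pair keeps interacting beyond the critical distances proposed in \cite{BCF,OTG2}, although very weakly.
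\end{remark}

The same phenomenon occurs in every well separated configuration. Set
\[
M=\max_j|m_j|,\qquad \fm=\sum_j|m_j|,\qquad J=\{j:|m_j|=M\},
\]
and let $\Delta$ be the least of the numbers $|a_i-a_j|$ $(i\neq j)$ and $\dist(a_j,\partial\Omega)$. An isolated center of strength $M$ has the rate $M\omega$. Define the \emph{interaction distance}
\begin{equation}\label{eq:ell}
\ell=\min_{j\in J}\ \min\left\{\dist(a_j,\partial\Omega),\ \min_{i\in J\setminus\{j\}}\frac{|a_i-a_j|}2,\ \min_{i\notin J}|a_i-a_j|\right\},
\end{equation}
with $\min\emptyset=\infty$. Note that $\ell\geq\Delta/2$.

\begin{theorem}\label{thm:law}
There are $\Delta_0,C>0$ depending only on $r$ and $\fm$ such that, if $\Delta\geq\Delta_0$, then $S>M\omega$ and
\[
\left|\log(S-M\omega)+\frac{\omega^2}{3}\ell^3\right|\leq C\ell^2 .
\]
\end{theorem}

Thus a distant neighbor always accelerates the strongest spiral, whatever its sign. A neighbor of equal strength acts from half its distance, and a weaker one acts from its full distance. The case $N=1$ measures the effect of $\partial\Omega$. Combined with Theorem \ref{thm:pair}, it gives at once the comparison within one and the same crystal.

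\begin{corollary}\label{cor:BCF}
In the setting of Theorem \ref{thm:pair}, let $S^{(1)}$ be the growth rate in the same domain $\Omega$ with the center $a_2$ removed. If $d$ is large enough, depending only on $r$, then $S>S^{(1)}$. For an opposite rotating pair, $S>S^{(1)}$ holds for every $d\geq2/\omega$, provided that $\dist(a_1,\partial\Omega)$ is large enough, depending only on $d$ and $r$.
\end{corollary}

Next, we locate the distance at which an opposite rotating pair starts to grow.

\begin{theorem}\label{thm:onset}
Let $N=2$, $m_1=-m_2=1$, $d=|a_1-a_2|$ and $\dist(a_j,\partial\Omega)\geq d$ for $j=1,2$. Put $d_c=2\sqrt{1+r^2}$. Then $S=0$ if $d\leq d_c$, and
\[
S\geq\frac{\sqrt{d^2-d_c^2}}{8d^2}\qquad\text{if } d>d_c .
\]
Moreover, $S\leq C\sqrt{d-d_c}$ for $d_c<d\leq d_c+1$, where $C$ depends only on $r$.
\end{theorem}

So the rate vanishes up to $d_c$, leaves zero like a square root, overshoots $\omega$, and returns to $\omega$ from above. We do not determine the position or the height of its maximum. Numerically, the maximum is about $1.1\,\omega$ and is attained for $d$ between $3.5$ and $4$, see \cite{OTG2}.

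Finally, we allow arbitrarily many dislocations. A group of them can then act as one center. For a closed curve $\gamma$ avoiding the centers, write $\langle\gamma\rangle=\int_\gamma D\theta\cdot dx$, and let $|\gamma|$ be its length. For a Jordan curve, $|\langle\gamma\rangle|$ is $2\pi$ times the absolute value of the total enclosed strength. Set
\[
\Lambda=\sup_\gamma\frac{|\langle\gamma\rangle|}{|\gamma|},
\]
where $\gamma$ runs over the piecewise smooth Jordan curves in $\R^2$ that avoid the centers and enclose at least two of them. If $N=1$, set $\Lambda=0$.

\begin{theorem}\label{thm:group}
There are an absolute constant $C$ and a constant $\Delta_0$ depending only on $r$ and $M$ such that, for every $N$ and every configuration with $\Delta\geq\Delta_0$,
\[
\left|\frac{S}{\max\{M\omega,\Lambda\}}-1\right|\leq\frac{C}{\sqrt\Delta}.
\]
\end{theorem}

For well separated centers, this is a rigorous form of the rule in \cite[\S9.2]{BCF} that the most active group sets the growth rate.

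\begin{example}
Place $n^2$ centers of strength $1$ on an $n\times n$ square grid of spacing $\Delta$. Then $\Lambda\geq\pi n/(2\Delta)$, and the group dominates once $n\gg\Delta$. Hence the dependence on $\fm$ in Theorem \ref{thm:law} cannot be removed.
\end{example}

The cubic law has the following origin. A disturbance of a spiral drifts outward along the step, and it reaches the center only by diffusing against this drift. At radius $\rho$ the drift is about $\omega\rho$ and the element of arclength is about $\omega\rho\,d\rho$. This gives the weight $\exp(-\omega^2\rho^3/3)$. Our main tool, Lemma \ref{lem:gain}, is a function that grows faster than the spiral by roughly this amount and is a subsolution except in one tiny ball at radius $\rho$. We hide that ball in a hole, outside $\Omega$, or under the barrier of another spiral. The collisions of steps never have to be followed.

\subsection{Relevant literature}
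Well-posedness of \eqref{eq:C} is due to Ohtsuka \cite{Oh}; see \cite{G} for the general theory of level-set equations. The closest work to ours is \cite{MT}. Besides the existence of $S$, it contains bounds for a single center in an annulus and several examples with $S=0$. One of them, \cite[Proposition 3.2]{MT}, is the inactive pair with $d\leq2$, announced earlier by Ohtsuka. Its barrier consists of circular arcs orthogonal to the holes, and we use the same arcs in Theorem \ref{thm:onset}. Heuristic formulas and computations for several centers are in \cite{BCF,OTG1,OTG2}. The related Frank--Read source is simulated in \cite{HRR}.

Single rotating spirals are studied in \cite{GIK,FIM,LS}. Li and Scheel \cite{LS} construct the spiral outside a disc by shooting. They also show that the angular velocity in a concentric annulus decreases strictly to $\omega$ as the outer radius grows. Lemma \ref{lem:spiral} recovers their spiral in coordinates suited to our estimates. For spirals in excitable media, Aranson, Kessler and Mitkov \cite{AKM} found by formal perturbation theory that a boundary shifts the frequency by a superexponentially small amount. The weight $\mu$ below plays the role of the response function in that literature. Moving discs (Section \ref{sec:opposite}) and potentials defined by minimizing over paths (Section \ref{sec:group}) are standard devices.

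\subsection*{Organization of the paper}
Section \ref{sec:single} constructs a lower and an upper barrier near one center. In Section \ref{sec:law} we combine them to prove Theorem \ref{thm:law} and Theorem \ref{thm:pair}(ii). Section \ref{sec:opposite} contains the proofs of Theorem \ref{thm:pair}(i) and Theorem \ref{thm:onset}. Theorem \ref{thm:group} is proved in Section \ref{sec:group}.

\subsection*{Notations}
Polar coordinates are $(\rho,\varphi)$, with unit vectors $e_\rho,e_\varphi$, and a prime denotes $d/d\rho$ on functions of $\rho$. Matrices carry the operator norm. Unless stated otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $r$. We write $f\asymp g$ if $cg\leq f\leq Cg$. On a simply connected set that does not contain $a_i$, the symbol $\theta_i$ denotes a continuous branch.

\section{Barriers near a single spiral}\label{sec:single}

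\subsection{Comparison}
Sub- and supersolutions refer to the first two lines of \eqref{eq:C}, in the viscosity sense. We use the comparison principle of \cite{Oh}: if a continuous subsolution lies below a continuous supersolution at $t=0$, it does so for all $t$.

We also allow subsolutions $\underline u$ that are continuous with values in $[-\infty,\infty)$, the inequalities being required only where $\underline u$ is finite. Indeed, for large $C$ the function $\max\{\underline u-C,u\}$ is then a continuous subsolution with initial value $u_0$, so $\underline u\leq u+C$. In particular, for $V=V(x)\not\equiv-\infty$,
\begin{equation}\label{eq:barrier}
\begin{aligned}
&S\geq\lambda\quad\text{if $\lambda t+V$ is a subsolution},\\
&S\leq\lambda\quad\text{if $\lambda t+V$ is a supersolution}.
\end{aligned}
\end{equation}
To check that $\lambda t+V$ is a subsolution at $x_0$, it suffices to find a function $U\leq V$ near $x_0$ with $U(x_0)=V(x_0)$ such that
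\[
F[U-\theta]\geq\lambda\ \text{ near $x_0$, if } x_0\in W;\qquad
D(U-\theta)(x_0)\cdot\bn\leq0,\ \text{ if } x_0\in\partial W .
\]
Here $U$ may be $C^2$, or $C^1$ and $C^2$ up to each side of a circle. For supersolutions the inequalities are reversed. We have
\begin{equation}\label{eq:crude}
|F[w]|\leq|Dw|+|D^2w|,
\end{equation}
and this also holds for the semicontinuous envelopes of $F$ at points where $Dw=0$.

\subsection{The rotating spiral}
Let $w=-\varphi-\Psi(\rho)$. Put $k=\Psi'$, $P=(k^2+\rho^{-2})^{-1/2}$ and $Q=\rho kP$. Then $P^2+Q^2=\rho^2$ and $Dw=-\nu/P$, where $\nu=(Qe_\rho+Pe_\varphi)/\rho$. Hence
\begin{equation}\label{eq:radial}
F[w]=\frac1P\left(1-\frac{Q'}\rho\right)
=\sqrt{k^2+\rho^{-2}}-\frac k\rho-\frac{k'+k/\rho}{1+\rho^2k^2}.
\end{equation}

\begin{lemma}\label{lem:spiral}
There is $\omega\in(0,1/r)$ such that the solution of
\[
q_s=\kappa p,\qquad p_s=1-\kappa q,\qquad\kappa=1-\omega p,\qquad (p,q)(0)=(r,0)
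\]
satisfies $\kappa>0$ and $p_s>0$ for all $s\geq0$. The function $\rho=\sqrt{p^2+q^2}$ increases from $r$ to $\infty$, and
\[
r\leq p<\frac1\omega,\qquad q=\rho+O(\rho^{-1}),\qquad
\kappa=\rho^{-1}+O(\rho^{-3}),\qquad p_s=O(\rho^{-3}).
\]
\end{lemma}

\begin{proof}
Consider the system with a parameter $\lambda\in[0,1/r]$ in place of $\omega$. Solutions are global because $\rho\rho_s=p$. With $g=p_s$ we have
\[
\kappa_s=-\lambda g,\qquad g_s=\lambda qg-\kappa^2p .
\]
For $\lambda<1/r$, both $\kappa$ and $g$ are positive at $s=0$. If $\kappa$ vanishes first, then at that point $g=1$ and $\kappa_s<0$. If $g$ vanishes first, then at that point $\kappa>0$ and $g_s<0$. So these alternatives hold on disjoint relatively open subsets of $[0,1/r)$. The first holds for $\lambda$ near $1/r$, because $\kappa(0)=0>\kappa_s(0)$ when $\lambda=1/r$. The second holds for $\lambda=0$, when $g=\cos s-r\sin s$. By connectedness, neither holds for some $\lambda=\omega$.

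For this value, $p$ and $q$ increase, $r\leq p<1/\omega$, and $\rho^2\geq r^2+2rs$. This gives the estimate for $q$. Also $0<\kappa<1/q$ and $0<g\leq1$. Integrating the equation for $g$ from infinity,
\[
g(s)=\int_s^\infty\exp\left(-\omega\int_s^tq\right)\kappa^2p\,dt\leq\frac1{\omega^2q(s)^3}.
\]
The estimate for $\kappa=(1-g)/q$ follows.
\end{proof}

We regard $p,q,\kappa,s$ also as functions of $\rho\geq r$. Then $s'=\rho/p$, $q'=\rho(1-\omega p)$ and $\kappa\geq c/\rho$. Define
\[
k_0=\frac q{\rho p},\qquad\Phi(\rho)=\int_r^\rho k_0,\qquad w_0=-\varphi-\Phi(\rho).
\]
For $w_0$ we have $P=p$ and $Q=q$. Thus $F[w_0]=\omega$ by \eqref{eq:radial}, and $k_0(r)=0$. Moreover $k_0\to\omega$ at infinity, $k_0'$ and $D^2w_0$ are bounded, and $|Dw_0|=1/p\geq\omega$. The level curves of $w_0$ are the rotating spirals. They have arclength $s$, curvature $\kappa$, and unit normal and tangent
\[
\nu=\frac{qe_\rho+pe_\varphi}\rho,\qquad\tau=\frac{pe_\rho-qe_\varphi}\rho,\qquad\text{so that}\quad x=p\tau+q\nu .
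\]
Set $I=\omega\int_0^sq\,ds$ and $\mu=p^2e^{-I}$. By Lemma \ref{lem:spiral},
\begin{equation}\label{eq:I}
I'=\frac{\omega\rho q}p=\omega^2(\rho^2+\rho)+O(1),\qquad
I(\rho)=\omega^2\left(\frac{\rho^3}3+\frac{\rho^2}2\right)+O(\rho).
\end{equation}

The operator $F$ is smooth in $Dw\neq0$ and affine in $D^2w$. So, if $|D\eta|\leq\omega/2$,
\begin{equation}\label{eq:taylor}
\big|F[w_0+\eta]-\omega-\cL\eta\big|\leq C\big(|D\eta|+|D^2\eta|\big)^2,
\end{equation}
where $\cL\eta=-(1-\kappa)\partial_\nu\eta+p^{-1}\Div(p\,\partial_\tau\eta\,\tau)$. We use the coordinates $s\geq0$ and $y=w_0\in\R/2\pi\Z$. In these, $\partial_\tau=\partial_s$ and $p\,\partial_\nu=q\,\partial_s-\partial_y$. The field $\tau/p$ is a rotated gradient, hence divergence free. Since $1-\kappa=\omega p$, we obtain
\begin{equation}\label{eq:L}
\cL\eta=\frac1\mu(\mu\eta_s)_s+\omega\eta_y .
\end{equation}
The quantity $\mu_s/\mu$ and the first two derivatives of $s$ and $y$ in $x$ are $O(\rho)$.

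\subsection{A lower barrier}
The number $R_*\geq2$ in the next two lemmas is large and depends only on $r$.

\begin{lemma}\label{lem:gain}
Let $z\in\R^2$, $R=|z|$ and $R_1\geq R_*$ satisfy $1/\omega\leq R\leq R_1-1/R_1$. Put $X=e^{I(R_1)-I(R)}$. There are $R_2\in(R_1,R_1+CR_1^{-2}\log X)$ and a $C^1$ function $v$ on $\{r\leq\rho<R_2\}$, which is $C^2$ up to each side of $\{\rho=R_1\}$ and tends to $-\infty$ as $\rho\to R_2$, such that $w=v-\varphi$ has the following properties.
\begin{itemize}
\item[(a)] $Dw\neq0$, $w_\rho=0$ on $\{\rho=r\}$, and
\[
F[w]\geq\omega+X^{-3}e^{-I(R)}\qquad\text{outside } B(z,R_1^{-2}).
\]
\item[(b)] $|v+\Phi|\leq R_1^{-2}$ for $\rho\leq R_1$.
\item[(c)] $Dw(x)\cdot e<0$ whenever $|e|=1$ and $x\cdot e\geq1/\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, $f\lesssim g$ means $f\leq R_1^Cg$. By \eqref{eq:I}, $X\geq e^{cR_1}$. So any fixed positive power of $X$ dominates such factors once $R_*$ is large.

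Let $(s_0,y_0)$ be the coordinates of $z$, and put $s_1=s(R_1)$. Then $s_0\geq1/\omega-r$, $s_1-s_0\geq\omega/2$ and $s_1\lesssim1$. Put $\mu_0=\mu(s_0)$ and $E=e^{I-I(R)}$. The function $E$ is increasing, and on $[0,s_1]$
\[
e^{-I(R)}\leq E\leq X,\qquad\mu E\asymp\mu_0 .
\]
Choose smooth bump functions $f_1(s)$ and $f_2(y)$ at scale $R_1^{-4}$, with values in $[0,1]$, supported in $|s-s_0|\leq R_1^{-4}$ and $|y-y_0|\leq R_1^{-4}$. The support of $f_1f_2$ lies in $B(z,R_1^{-2})$, and $E\asymp1$ on the support of $f_1$. Write $f_2=\sum_n\hat f_ne^{iny}$. Then $\sum n^2|\hat f_n|\lesssim1$, $\hat f_0\gtrsim1$ and $\int f_1\gtrsim1$.

\smallskip
\noindent\textbf{Step 1: the oscillating part.}
For $n\neq0$, let $h_n$ solve
\[
\frac1\mu(\mu h_{n,s})_s+i\omega nh_n=-f_1\quad\text{in }(0,s_1),\qquad h_{n,s}(0)=h_{n,s}(s_1)=0 .
\]
This problem is uniquely solvable, since the Neumann operator is self-adjoint in $L^2(\mu\,ds)$. Let $\|\cdot\|$ be the norm of that space. Testing with $\mu\ol{h_n}$ and taking imaginary and real parts gives
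\[
\omega|n|\,\|h_n\|\leq\|f_1\|\leq C\mu_0^{1/2},\qquad\|h_{n,s}\|^2\leq\|f_1\|\,\|h_n\| .
\]
The equation then gives $\|h_{n,ss}\|\lesssim\mu_0^{1/2}$. We apply the embedding $H^1\subset L^\infty$ to $\sqrt\mu\,h_n$ and $\sqrt\mu\,h_{n,s}$, and use the equation once more, to get
\[
|h_n|+|h_{n,s}|\lesssim E^{1/2},\qquad|h_{n,ss}|\lesssim|n|E^{1/2}.
\]
So $\zeta=\sum_{n\neq0}\hat f_nh_n(s)e^{iny}$ is real and $C^2$, and
\[
|\zeta|+|D\zeta|+|D^2\zeta|\lesssim E^{1/2},\qquad\cL\zeta=-f_1f_2+\hat f_0f_1 .
\]
Let $\chi(s)$ be a standard cutoff, equal to $1$ for $s\leq s_1-2/R_1$ and to $0$ for $s\geq s_1-1/R_1$. It equals $1$ on the support of $f_1$, and $E\asymp X$ on the support of $\chi_s$. Hence
\begin{equation}\label{eq:cut}
|\cL(\chi\zeta)+f_1f_2-\hat f_0f_1|\lesssim X^{-1/2}E .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the radial part.}
Put $Z=\hat f_0\int_0^{s_1}\mu f_1\,ds$, so that $\mu_0\lesssim Z\leq C\mu_0$. Define $\bar\eta(s)$ by
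\[
\bar\eta(0)=0,\qquad\mu\bar\eta_s=\frac{Zs}{2s_1}-\hat f_0\int_0^s\mu f_1 .
\]
Then $|\bar\eta|+|\bar\eta_s|+|\bar\eta_{ss}|\lesssim E$, $\bar\eta_s(0)=0$, and
\[
\cL\bar\eta+\hat f_0f_1=\frac Z{2s_1\mu}\gtrsim E,\qquad
-\bar\eta_s(s_1)=\frac Z{2\mu(s_1)}\gtrsim X .
\]
Let $\eta=\chi\zeta+\bar\eta$. By \eqref{eq:cut}, $\cL\eta\geq X^{-1/4}E$ outside $B(z,R_1^{-2})$. Also
\[
|\eta|+|D\eta|+|D^2\eta|\lesssim(XE)^{1/2}\leq X .
\]
For $\rho\leq R_1$ we set $v=-\Phi+X^{-2}\eta$. Then (b) holds, $Dw\neq0$, and $w_\rho=0$ at $\rho=r$. By \eqref{eq:taylor}, outside $B(z,R_1^{-2})$,
\[
F[w]-\omega\geq X^{-9/4}E-R_1^CX^{-3}E\geq X^{-3}e^{-I(R)} .
\]

\smallskip
\noindent\textbf{Step 3: descent to $-\infty$.}
Near $\rho=R_1$ the function $v$ is radial. We have $-v'(R_1)=k_0(R_1)+\gamma$ with $\gamma\gtrsim X^{-1}$, so $\gamma\geq X^{-2}$. For $\rho>R_1$ we continue $v$ radially by $-v'=k_0+h$, where
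\[
h'=c_1R_1^2\,h(1+h),\qquad h(R_1)=\gamma .
\]
Here $c_1>0$ is so small that $4c_1(1+h)\leq(\omega/2+h)^2$ for all $h\geq0$. The solution blows up at $R_2=R_1+\log(1+1/\gamma)/(c_1R_1^2)$, and its integral diverges there. For $\rho\geq R_1$ we have $k_0\geq\omega/2$. Subtracting the second expressions in \eqref{eq:radial} for $k_0+h$ and for $k_0$ gives
\[
F[w]-\omega\geq\left(1-\frac C\rho\right)h-\frac{h'}{\rho^2(k_0+h)^2}\geq\frac h2\geq X^{-3}.
\]
This completes the proof of (a).

\smallskip
\noindent\textbf{Step 4: proof of (c).}
If $x\cdot e\geq1/\omega$, then
\[
q\,\nu\cdot e=x\cdot e-p\,\tau\cdot e\geq\frac1\omega-p=\frac\kappa\omega .
\]
Therefore $Dw_0\cdot e=-\nu\cdot e/p\leq-\kappa/q\leq-c\rho^{-2}$. For $\rho\leq R_1$ we have $|Dw-Dw_0|\lesssim X^{-1}$. For $\rho>R_1$ we have $Dw=Dw_0-he_\rho$ and $e_\rho\cdot e>0$. So (c) holds in both regions.
\end{proof}

We extend $v$ by $-\infty$ to $\rho\geq R_2$. Reflection in the line through $0$ and $z$ gives the same lemma for $w=v+\varphi$. Since $F$ is positively homogeneous of degree one, the lemma applies to a center of any strength $m$, in the form $|m|v-m\varphi$.

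We will mostly use the following choice of parameters. For large $l$ and a unit vector $e$, take $z=(l+1/l)e$ and $R_1=|z|+1/|z|$. Then $\log X\leq Cl$ by \eqref{eq:I}, and so
\begin{equation}\label{eq:sharp}
R_2\leq l+\frac Cl,\qquad F[w]\geq\omega+e^{-I(l)-Cl}\quad\text{outside } B(z,l^{-2}).
\end{equation}

\subsection{An upper barrier}
From now on, $\sigma=\omega/4$.

\begin{lemma}\label{lem:upper}
There is $C_2=C_2(r)$ such that the following holds with $\ep(R)=e^{-I(R)+C_2R}$. For each $R\geq R_*$ there is a piecewise smooth $\Psi_R\in C^1([r,\infty))$ with
\[
\Psi_R'(r)=0,\qquad\Psi_R(\rho)=-\sigma(\rho-R)\ \text{ for }\rho\geq R,\qquad
F[\pm\varphi-\Psi_R]\leq\omega+\ep(R).
\]
\end{lemma}

\begin{proof}
Write $\ep=\ep(R)$ and $\lambda=\omega+\ep$. By \eqref{eq:radial}, the equation $F=\lambda$ reads
\[
Q'=\rho(1-\lambda P),\qquad P=\sqrt{\rho^2-Q^2}.
\]
We solve it with $Q(r)=0$. The difference $H=q-Q$ satisfies
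\begin{equation}\label{eq:H}
H'=AH+\ep\rho P,\qquad A=\omega\rho\,\frac{q+Q}{P+p},\qquad H(r)=0 .
\end{equation}
At any point of $[r,R]$ where $q+Q=0$, we have $P=p$ and $(q+Q)'=\rho(2\kappa-\ep p)$. This is positive for large $R$, because $\kappa\geq c/R$. Thus $q+Q>0$ on $(r,R]$, and $H$ is positive and increasing there. In particular $|Q|\leq q$ and $P\geq p$, so the solution exists on $[r,R]$.

We claim that $k=Q/(\rho P)$ reaches $-\sigma$ in $[r,R]$. Suppose not. Put $R'=R-C_1/R$, with $C_1$ to be chosen.

First, $H(R')\geq R^{-3}$ if $C_2$ is large compared with $C_1$. Otherwise, on $[r,R']$ we have $P^2-p^2=H(q+Q)\leq2R^{-2}$, and hence $A\geq I'-C$. Then \eqref{eq:H} gives
\[
H(R')\geq\ep r^2\int_r^{r+1}e^{I(R')-I(t)-CR}\,dt\geq\ep\,e^{I(R)-C(1+C_1)R}\geq1,
\]
which is a contradiction.

Second, consider $\rho\in[R',R]$ with $Q\geq0$. There $H\leq R$ and $P^2\leq C+2RH$, so $H'\geq cR^2H/(1+\sqrt{RH})$. Starting from $R'$, the inequality $Q>0$ can therefore persist only over a length
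\[
\frac C{R^2}\int_{R^{-3}}^R\frac{1+\sqrt{RH}}H\,dH\leq\frac CR .
\]

Third, consider $\rho\in[R',R]$ with $-\sigma<k\leq0$. There $P\geq(\sigma^2+\rho^{-2})^{-1/2}\geq3/\omega$. The angle $\alpha=\arcsin(Q/\rho)$ satisfies
\[
P\alpha'=\rho(1-\lambda P)-\sin\alpha\leq-\tfrac12\lambda\rho P .
\]
Since $\alpha>-\pi/2$, this lasts for a length at most $\pi/(\omega R')$. For large $C_1$ the two lengths add up to less than $R-R'$. This proves the claim.

Let $\rho_e\leq R$ be the first point where $k=-\sigma$. Set $\Psi_R'=k$ on $[r,\rho_e]$ and $\Psi_R'=-\sigma$ beyond, with $\Psi_R(R)=0$. As $R\to\infty$ we have $\ep\to0$, so $Q\to q$ locally uniformly and $\rho_e\to\infty$. Hence, for large $R$, \eqref{eq:radial} gives $F=\sigma+O(1/\rho)\leq\omega$ on $(\rho_e,\infty)$. The sign of $\varphi$ is changed by a reflection.
\end{proof}

\section{Growth rate of well separated spirals}\label{sec:law}

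\subsection{Lower bounds}
Let $l_j$ be the distance from $a_j$ to $\partial W\setminus\partial B(a_j,r)$. In the next two propositions, ``large'' depends only on $r$.

\begin{proposition}\label{prop:contact}
If $l_j$ is large, then $S\geq|m_j|\big(\omega+e^{-I(l_j)-Cl_j}\big)$.
\end{proposition}

\begin{proof}
Write $l=l_j$, and let $a_j+le$ be a nearest point of $\partial W\setminus\partial B(a_j,r)$. Take $v$ as in \eqref{eq:sharp}. The closed ball $\ol B(a_j+z,l^{-2})$ lies in a hole or, by convexity, outside $\ol\Omega$. The disc $B(a_j,R_2)$ contains no other center, since $R_2<l+r$. So we may define
\[
V(x)=|m_j|\,v(x-a_j)+\sum_{i\neq j}m_i\theta_i(x)
\]
in this disc, and $V=-\infty$ elsewhere. By \eqref{eq:sharp}, $F[V-\theta]$ has the required lower bound wherever $V$ is finite. The boundary condition holds on $\partial B(a_j,r)$.

On the rest of $\partial W$ it follows from Lemma \ref{lem:gain}(c), once we know that $(x-a_j)\cdot\bn\geq1/\omega$. On $\partial\Omega$, convexity gives $(x-a_j)\cdot\bn\geq l$. If $x\in\partial B(a_i,r)\cap B(a_j,R_2)$ with $i\neq j$, then $\bn=(a_i-x)/r$, and
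\begin{align*}
2r\,(x-a_j)\cdot\bn&=|a_i-a_j|^2-|x-a_j|^2-r^2\\
&\geq(l+r)^2-(l+C/l)^2-r^2\geq2rl-C .
\end{align*}
We conclude by \eqref{eq:barrier}.
\end{proof}

Given two centers $a_1,a_2$, we write $\vartheta_1,\vartheta_2\in(-\pi,\pi]$ for the polar angles about $a_1$ and $a_2$, each measured from the segment $[a_1,a_2]$. Locally, $\vartheta_j-\theta_j$ is constant.

\begin{proposition}\label{prop:two}
Assume that $|m_1|=|m_2|=M$, $|a_1-a_2|=2l$, and $l_1,l_2\geq l+1$. If $l$ is large, then $S\geq M\big(\omega+e^{-I(l)-Cl}\big)$.
\end{proposition}

\begin{proof}
For $j=1,2$, take $v_j$ and $z_j$ as in \eqref{eq:sharp}, with $e$ pointing from $a_j$ to the other center. The union of the two discs $B(a_j,l+1)$ is simply connected. Let $\Theta$ be a branch of $\sum_{i\geq3}m_i\theta_i$ on it, and put
\[
U_1=Mv_1(x-a_1)+m_2\vartheta_2+\Theta,\qquad U_2=Mv_2(x-a_2)+m_1\vartheta_1+\Theta .
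\]
We set $U_j=-\infty$ outside $B(a_j,R_2)$. Note that $R_2<l+1$. With $\lambda=M(\omega+e^{-I(l)-Cl})$, the function $\lambda t+U_j$ is a subsolution outside $G_j=\ol B(a_j+z_j,l^{-2})$.

On $G_1$ we have $|x-a_1|-|x-a_2|\geq1/l$ and $|\vartheta_1|+|\vartheta_2|\leq Cl^{-3}$. Since $\Phi'\geq\omega/2$ at large radii, Lemma \ref{lem:gain}(b) gives
\[
U_2-U_1\geq M\left(\frac\omega{2l}-\frac C{l^2}\right)>0\qquad\text{on } G_1 .
\]
Likewise $U_1>U_2$ on $G_2$. Hence $\lambda t+\max\{U_1,U_2\}$ is a subsolution everywhere.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:glue}
Let $L>0$ and $\varrho_j\geq R_*$ be such that the discs $\ol B(a_j,\varrho_j+L)$ are disjoint and lie in $\Omega$. Let $V$ be continuous on $\ol\Omega\setminus\bigcup_jB(a_j,\varrho_j)$, and let $\lambda t+V$ be a supersolution outside $\bigcup_j\ol B(a_j,\varrho_j)$. Assume that, for each $j$, the oscillation of $V-\sum_{i\neq j}m_i\theta_i$ on the annulus $\varrho_j\leq|x-a_j|\leq\varrho_j+L$ is less than $\sigma L$. Then
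\[
S\leq\max\Big\{\lambda,\ \max_j|m_j|\big(\omega+\ep(\varrho_j)\big)\Big\}.
\]
\end{lemma}

\begin{proof}
On $\ol B(a_j,\varrho_j+L)\cap\ol W$, put
\[
U_j=-|m_j|\Psi_{\varrho_j}(|x-a_j|)+\sum_{i\neq j}m_i\theta_i+c_j .
\]
The first term increases by at least $\sigma L$ across the annulus. So we can choose the constant $c_j$ such that $U_j<V$ on the inner circle and $U_j>V$ on the outer circle. Take $U_j$ inside the inner circle, $\min\{U_j,V\}$ on the annulus, and $V$ elsewhere. By Lemma \ref{lem:upper}, this gives a supersolution with the stated rate.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $L=1+4\fm/\sigma$. Let $K\subset\Omega$ be a compact convex set that contains all the centers and satisfies $\dist(K,\partial\Omega)\geq L$. Put $V_K=\sigma\sqrt{L^2+\dist(x,K)^2}$. Then $\omega t+V_K$ is a supersolution at all points of $\ol W$ whose distance to the centers exceeds $L$.
\end{lemma}

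\begin{proof}
Fix such a point $x_0$, and let $x_K$ be its projection on $K$. The function $U=\sigma\sqrt{L^2+|x-x_K|^2}$ touches $V_K$ from above at $x_0$. By \eqref{eq:crude}, near $x_0$,
\[
F[U-\theta]\leq\sigma+\frac\sigma L+\frac\fm L+\frac\fm{L^2}\leq\omega .
\]
If $x_0\in\partial\Omega$, then $(x_0-x_K)\cdot\bn\geq L$ and $|x_0-a_j|\geq|x_0-x_K|\geq L$. Hence
\[
D(U-\theta)(x_0)\cdot\bn\geq\frac{\sigma L/\sqrt2-\fm}{|x_0-x_K|}\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Every $j\in J$ has $l_j\geq\ell-r$. If $l_j\leq\ell+1$ for some $j\in J$, we apply Proposition \ref{prop:contact}. Otherwise the minimum in \eqref{eq:ell} is half the distance between two centers in $J$, and we apply Proposition \ref{prop:two}. In both cases \eqref{eq:I} gives
\[
S-M\omega\geq\exp\left(-\frac{\omega^2}3\ell^3-C\ell^2\right).
\]

For the upper bound, take $L$ from Lemma \ref{lem:outer}. Fix $R_0\geq\max\{R_*,L\}$, depending only on $r$ and $\fm$, such that $(M-1)(\omega+\ep(R_0))\leq M\omega$. Put
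\[
\varrho_j=R_0\quad(j\notin J),\qquad\varrho_j=\ell-R_0-3L\quad(j\in J).
\]
If $\Delta_0$ is large, then all $\varrho_j\geq R_0$, the discs $\ol B(a_j,\varrho_j+L)$ are disjoint, and their convex hull $K$ satisfies $\dist(K,\partial\Omega)\geq L$. The function $V_K$ is constant on $K$. Each $\theta_i$ oscillates by less than $\pi$ on a disc not containing $a_i$, and $\pi\fm<\sigma L$. So Lemma \ref{lem:glue} applies with $V=V_K$ and $\lambda=\omega$. It gives
\[
S-M\omega\leq M\ep(\ell-R_0-3L),
\]
and we conclude by \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}(ii)]
Let $l=d/2$. By \eqref{eq:I}, we must show that $\log(S-\omega)=-I(l)+O(l)$. The lower bound is Proposition \ref{prop:two}.

For the upper bound we let the gluing annuli overlap. Take $L$ from Lemma \ref{lem:outer}, with $\fm=2$, and let $R=l-C_3/l$, with $C_3$ to be chosen. On $\ol B(a_1,R+L)$ and $\ol B(a_2,R+L)$, respectively, put
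\[
U_1=-\Psi_R(|x-a_1|)+m_2\vartheta_2,\qquad U_2=-\Psi_R(|x-a_2|)+m_1\vartheta_1 .
\]
Let $K$ be the convex hull of these two discs, and let $V=V_K-\sigma L+\pi$, so that $V=\pi$ on $K$. The angles appearing in $U_1$ and $U_2$ are less than $\pi/2$ in absolute value. Hence $U_j<V$ on $\partial B(a_j,R)$ and $U_j>V$ on $\partial B(a_j,R+L)$.

Let $x\in\partial B(a_1,R)\cap\ol B(a_2,R+L)$ and $\phi=|\vartheta_1(x)|$. Then $|x-a_2|\geq2l-R\cos\phi\geq R$. Comparing sides and angles of the triangle $a_1a_2x$ gives $|\vartheta_2(x)|\leq\phi$. Since $1-\cos\phi\geq2\phi^2/\pi^2$,
\[
U_2(x)-U_1(x)\geq2\sigma(l-R)+\frac{2\sigma R\phi^2}{\pi^2}-2\phi
\geq\frac{2\sigma C_3}l-\frac{\pi^2}{2\sigma R}>0
\]
if $C_3$ is large. The same holds with the indices exchanged.

Now take $U_j$ in $\ol B(a_j,R)$. Elsewhere, take the minimum of $V$ and of those $U_j$ that are defined. By the strict inequalities above, the result is locally a minimum of supersolutions with rate $\omega+\ep(R)$. Thus $S-\omega\leq\ep(R)\leq e^{-I(l)+Cl}$.
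\end{proof}

\section{Opposite rotating pairs}\label{sec:opposite}
For a pair we choose coordinates with $a_1=(-l,0)$, $a_2=(l,0)$, $l=d/2$, $m_1=1$ and $m_2=-1$.

\subsection{Acceleration}

\begin{proof}[Proof of Theorem \ref{thm:pair}(i)]
Here $l\geq1/\omega$. Apply Lemma \ref{lem:gain} with $z=(l+1,0)$ and $R_1=\max\{R_*,l+2\}$. Let $\ep_0=X^{-3}e^{-I(l+1)}$, which depends only on $d$ and $r$. Write $x^*=(-x_1,x_2)$. Define
\[
V(x)=v(x-a_1)-\theta_2(x)\quad\text{for } x_1\leq0,\qquad V(x)=V(x^*)\quad\text{for } x_1>0 .
\]
The exceptional ball of Lemma \ref{lem:gain} lies in $\{x_1>1/2\}$, so it plays no role. Put $\tilde w(x)=v(x-a_1)-\theta_1(x)$. Locally, $\theta(x^*)-\theta(x)$ is constant. So, up to local constants, $V-\theta$ equals $\tilde w(x)$ for $x_1\leq0$ and $\tilde w(x^*)$ for $x_1\geq0$.

On the axis $x_1=0$ we have $(x-a_1)\cdot(1,0)=l\geq1/\omega$. Thus $\tilde w_{x_1}<0$ there, by Lemma \ref{lem:gain}(c). Near each point of the axis where $V$ is finite, we therefore have
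\[
V-\theta=\max\{\tilde w(x),\tilde w(x^*)\}+\text{const}.
\]
Both functions satisfy $F\geq\omega+\ep_0$ where they are used, and they satisfy the boundary condition on the holes. On $\partial\Omega$, convexity gives $(x-a_j)\cdot\bn\geq d>1/\omega$ for $j=1,2$. So (c) gives the boundary inequality there for both functions. Hence $(\omega+\ep_0)t+V$ is a subsolution.
\end{proof}

\subsection{The activation threshold}
The next lemma holds for any configuration.

\begin{lemma}\label{lem:disc}
Let $\xi:\R\to\Omega$ and $R:\R\to(1,\infty)$ be Lipschitz and $T$-periodic. Assume that
\[
|\dot\xi|+|\dot R|\leq1-\frac1R\ \text{ a.e.},\qquad|\xi-a_j|^2>R^2+r^2\ \text{ for all } j .
\]
Then $S\geq|\langle\xi\rangle|/T$, where $\langle\xi\rangle$ is taken over one period.
\end{lemma}

\begin{proof}
Reversing time if necessary, we may assume that $\langle\xi\rangle\geq0$. Since $1-1/R$ is concave in $R$, mollification preserves the hypotheses. So we may assume that $\xi$ and $R$ are smooth. Choose $\delta>0$ with $|\xi-a_j|^2>(R+\delta)^2+r^2$. Let $\psi$ be smooth and nonincreasing on $(-\infty,\delta)$, zero on $(-\infty,0]$, and tending to $-\infty$ at $\delta$. Let $\hat\theta(\cdot,t)$ be a branch of $\theta$ on $B(\xi(t),R(t)+\delta)$ that depends continuously on $t$. On this disc put
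\[
\underline u=\hat\theta+w,\qquad w=\psi\big(|x-\xi(t)|-R(t)\big),
\]
and put $\underline u=-\infty$ elsewhere. Then $w_t\leq|\dot\psi|(1-1/R)\leq F[w]$ where $\dot\psi\neq0$. Where $\dot\psi=0$, all of $w_t$, $Dw$ and $D^2w$ vanish.

At the boundary we need $(x-\xi)\cdot\bn\geq0$. On $\partial\Omega$ this follows from convexity. On $\partial B(a_j,r)$ it follows from
\[
2r\,(x-\xi)\cdot\bn=|\xi-a_j|^2-|x-\xi|^2-r^2 .
\]
So $\underline u$ is a subsolution. Finally, $\underline u(\xi(0),nT)=\underline u(\xi(0),0)+n\langle\xi\rangle$ for all $n\geq1$.
\end{proof}

For $N=1$ and $m_1=1$, take $R=2$ and let $\xi$ run around a circle about $a_1$ of radius slightly larger than $\sqrt{4+r^2}$. Letting $\Omega$ exhaust the plane and using Theorem \ref{thm:law}, we get $\omega\geq1/(2\sqrt{4+r^2})$. This is the bound stated in Remark \ref{rem:explicit}.

\begin{proof}[Proof of Theorem \ref{thm:onset}]
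Put $b=\sqrt{l^2-r^2}>0$, so that $b^2-1=(d^2-d_c^2)/4$.

Assume first that $b>1$, and let $1<\tilde b<b$. Let $\xi$ run around the square with center $a_1$ and sides of length $d$ parallel to the axes. This square lies in $\Omega$. If $h$ is the distance from $\xi$ to the midpoint of its side, then $|\xi-a_2|^2\geq|\xi-a_1|^2=l^2+h^2$. Take $R=(\tilde b^2+h^2)^{1/2}$ and $|\dot\xi|=(1-1/R)/2$. Then $|\dot R|\leq|\dot\xi|$ and $2R^2\leq d^2$, so
\[
T=8\int_{-l}^l\frac{R(R+1)}{R^2-1}\,dh\leq8d^2\int_\R\frac{dh}{\tilde b^2-1+h^2}=\frac{8\pi d^2}{\sqrt{\tilde b^2-1}} .
\]
We apply Lemma \ref{lem:disc} and let $\tilde b\to b$ to obtain the stated lower bound.

For the remaining assertions, let $b>0$ be arbitrary. Put $b_1=(-b,0)$, $b_2=(b,0)$ and
\[
\beta=\arg(x-b_2)-\arg(x-b_1).
\]
Since $b_j\in B(a_j,r)$, the function $\beta+\theta$ is single-valued on $\ol W$. Since $(l-b)(l+b)=r^2$, the harmonic conjugate of $\beta$ is constant on each $\partial B(a_j,r)$. Hence $D\beta\cdot\bn=0$ there. The level curves of $\beta$ are circular arcs from $b_1$ to $b_2$, with signed curvature $(\sin\beta)/b$. Those with $\beta\in[\pi/2,\pi]$ lie in $\ol B(0,b)\subset\Omega$.

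Let $G$ be smooth and nondecreasing with $G(\beta+2\pi)=G(\beta)+2\pi$. Assume that its derivative $\dot G$ is supported in $[\pi/2,\pi]$ modulo $2\pi$. Then $V=G(\beta)+\theta$ is single-valued and satisfies the boundary condition on all of $\partial W$. Moreover,
\[
F[V-\theta]=\dot G(\beta)\,|D\beta|\left(1-\frac{\sin\beta}b\right).
\]
Taking $\dot G$ supported close to $\pi$, we get $F\geq0$, and so $S\geq0$. Next, for $\delta\in(0,1]$, take $\dot G\leq4\pi/\delta$ supported in $[\pi/2,\pi/2+\delta]$. This gives
\[
S\leq\frac{4\pi}\delta\,\|D\beta\|_{L^\infty(W)}\left(1-\frac{\cos\delta}b\right)_+ .
\]
If $b\leq1$, we let $\delta\to0$ and get $S=0$. If $d_c<d\leq d_c+1$, then $\|D\beta\|_{L^\infty(W)}\leq C$ and $b-1\leq C(d-d_c)$. The choice $\delta=\min\{1,\sqrt{b-1}\}$ gives $S\leq C\sqrt{d-d_c}$.
\end{proof}

\section{Groups of spirals}\label{sec:group}
We first show that a curve can be moved away from the centers at little cost.

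\begin{lemma}\label{lem:surgery}
Let $0<\varrho\leq\Delta/4$ and $B_j=B(a_j,\varrho)$. Let $\gamma$ be a piecewise smooth Jordan curve that avoids the centers and is not contained in any $B(a_j,\Delta/2)$. Assume that it meets the circles $\partial B_j$ only transversally and at smooth points. Then there are finitely many piecewise smooth Jordan curves $\gamma_i$ outside $\bigcup_jB_j$ such that
\[
\sum_i\langle\gamma_i\rangle=\langle\gamma\rangle,\qquad
\sum_i|\gamma_i|\leq\left(1+\frac{8\pi\varrho}\Delta\right)\Big|\gamma\setminus\bigcup_jB_j\Big| .
\]
\end{lemma}

\begin{proof}
Start from the interior of $\gamma$. Add the discs $B_j$ whose centers it contains, and remove the other discs. The new set contains the same centers. Let $\gamma_i$ be its boundary components, with the induced orientations. They lie in $\gamma\setminus\bigcup_jB_j$ and in the $n$ circles $\partial B_j$ that $\gamma$ meets. For each of these circles, $\gamma$ has length at least $\Delta/4$ in the annulus $\varrho<|x-a_j|<\Delta/2$. The annuli are disjoint, so $n\Delta/4\leq|\gamma\setminus\bigcup_jB_j|$. Each circle has length $2\pi\varrho$, and the estimate follows.
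\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Put $R=\sqrt\Delta$ and $A=\max\{M\omega,\Lambda\}$. In this proof $C$ is an absolute constant, and $R$ is large in terms of $r$ and $M$.

\smallskip
\noindent\textbf{Step 1: the lower bound.}
Proposition \ref{prop:contact} gives $S\geq M\omega$. Let $\gamma$ be admissible in the definition of $\Lambda$. By Sard's theorem, Lemma \ref{lem:surgery} applies for some $\varrho\in[2R,3R]$. One of the resulting curves satisfies
\[
\frac{|\langle\gamma_i\rangle|}{|\gamma_i|}\geq\left(1-\frac CR\right)\frac{|\langle\gamma\rangle|}{|\gamma|}.
\]
Project $\gamma_i$ onto the convex hull of the discs $\ol B_j$, which lies in $\Omega$. The projected curve is not longer, stays outside the discs $B_j$, and has the same winding numbers about the centers. We traverse it at speed $1-1/R$ and apply Lemma \ref{lem:disc} with the constant radius $R$. Taking the supremum over $\gamma$ gives $S\geq(1-C/R)\Lambda$.

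\smallskip
\noindent\textbf{Step 2: a weighted length.}
From now on $B_j=B(a_j,4R)$, and $O=\R^2\setminus\bigcup_j\ol B(a_j,R)$. Put $A_1=(1+32\pi/R)A$, and define
\[
\varpi=\frac MR\quad\text{in }\bigcup_jB_j,\qquad\varpi=A_1\quad\text{elsewhere}.
\]
Then $M/R\leq\varpi\leq A_1$. We claim that every closed polygon $\gamma\subset O$ satisfies
\begin{equation}\label{eq:cycle}
|\langle\gamma\rangle|\leq\int_\gamma\varpi\,ds .
\end{equation}
A closed polygon splits into simple closed polygons and segments traversed back and forth. So we may assume that $\gamma$ is simple. After a small perturbation, it is transversal to the circles $\partial B_j$.

Suppose that $\gamma\subset B(a_j,\Delta/2)$ for some $j$. Then either $\langle\gamma\rangle=0$, or $|\langle\gamma\rangle|\leq2\pi M$ and $|\gamma|\geq2\pi R$. In both cases \eqref{eq:cycle} holds. Otherwise, apply Lemma \ref{lem:surgery} with $\varrho=4R$. Each $\gamma_i$ satisfies $|\langle\gamma_i\rangle|\leq A|\gamma_i|$. If $\gamma_i$ encloses two or more centers, this is the definition of $\Lambda$. If it encloses exactly one, it holds because $|\gamma_i|\geq8\pi R$. Summing over $i$ gives $|\langle\gamma\rangle|\leq A_1|\gamma\setminus\bigcup_jB_j|$, which proves \eqref{eq:cycle}.

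\smallskip
\noindent\textbf{Step 3: the outer barrier.}
Let $K$ be the convex hull of the discs $\ol B_j$, and fix $x_0\in K\cap O$. For $x\in O$, define
\[
V_0(x)=\inf_\gamma\left(\int_\gamma\varpi\,ds+\int_\gamma D\theta\cdot dx\right),
\]
where $\gamma$ runs over the polygonal paths in $O$ from $x_0$ to $x$. By \eqref{eq:cycle}, $V_0$ is finite. Appending short segments shows that $V_0$ is locally Lipschitz and that $|D(V_0-\theta)|\leq\varpi$ almost everywhere.

Let $e$ be a unit vector and $h_K=\max_{x\in K}x\cdot e$. For $h>h_K$, the projection onto the half-plane $\{x\cdot e\leq h\}$ does not increase the weighted length of a path. It moves points only within $\{x\cdot e\geq h\}$, where $\theta$ has a continuous branch. It follows that
\begin{equation}\label{eq:mono}
D(V_0-\theta)\cdot e\geq0\qquad\text{a.e.\ in }\{x\cdot e>h_K\}.
\end{equation}

Let $V$ be the convolution of $V_0$ with a standard radial mollifier supported in $B(0,R)$. It is defined at all points at distance at least $2R$ from the centers. Since $\theta$ is harmonic, $V-\theta$ is locally the mollification of $V_0-\theta$. Therefore
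\[
|D(V-\theta)|\leq A_1,\qquad|D^2(V-\theta)|\leq\frac{CA_1}R .
\]
Since $\dist(K,\partial\Omega)\geq\Delta-4R>R$, \eqref{eq:mono} gives $D(V-\theta)\cdot\bn\geq0$ on $\partial\Omega$. By \eqref{eq:crude}, $(1+C/R)A\,t+V$ is a supersolution outside the discs $\ol B(a_j,2R)$.

\smallskip
\noindent\textbf{Step 4: gluing.}
On the annulus $2R\leq|x-a_j|\leq3R$ we have $|D(V-\theta)|\leq M/R$. So the gradient of $V-\sum_{i\neq j}m_i\theta_i$ is at most $2M/R$ there, and its oscillation is at most $CM<\sigma R$. Lemma \ref{lem:glue}, with $\varrho_j=2R$ and $L=R$, now gives
\[
S\leq\max\left\{\left(1+\frac CR\right)A,\ M\big(\omega+\ep(2R)\big)\right\}\leq\left(1+\frac CR\right)A .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} I. Aranson, D. Kessler, I. Mitkov, \emph{Boundary-induced drift of spirals in excitable media}, Phys. Rev. E 50 (1994), R2395--R2398.

\bibitem{BCF} W. K. Burton, N. Cabrera, F. C. Frank, \emph{The growth of crystals and the equilibrium structure of their surfaces}, Philos. Trans. Roy. Soc. London Ser. A 243 (1951), 299--358.

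\bibitem{FIM} N. Forcadel, C. Imbert, R. Monneau, \emph{Steady state and long time convergence of spirals moving by forced mean curvature motion}, Comm. Partial Differential Equations 40 (2015), 1137--1181.

\bibitem{G} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, Basel, 2006.

\bibitem{GIK} Y. Giga, N. Ishimura, Y. Kohsaka, \emph{Spiral solutions for a weakly anisotropic curvature flow equation}, Adv. Math. Sci. Appl. 12 (2002), 393--408.

\bibitem{HRR} T. Hudson, F. Rindler, J. Rydell, \emph{A quantitative model for the Frank--Read dislocation source based on pinned mean curvature flow}, arXiv:2409.20294.

\bibitem{LS} N. Li, A. Scheel, \emph{Anchored spirals in the driven curvature flow approximation}, arXiv:2312.07809.

\bibitem{MT} H. Mitake, H. V. Tran, \emph{Asymptotic growth rate of solutions to level-set forced mean curvature flows with evolving spirals}, arXiv:2312.08362.

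\bibitem{Oh} T. Ohtsuka, \emph{A level set method for spiral crystal growth}, Adv. Math. Sci. Appl. 13 (2003), 225--248.

\bibitem{OTG1} T. Ohtsuka, Y.-H. R. Tsai, Y. Giga, \emph{A level set approach reflecting sheet structure with single auxiliary function for evolving spirals on crystal surfaces}, J. Sci. Comput. 62 (2015), 831--874.

\bibitem{OTG2} T. Ohtsuka, Y.-H. R. Tsai, Y. Giga, \emph{Growth rate of crystal surfaces with several dislocation centers}, Cryst. Growth Des. 18 (2018), 1917--1929; arXiv:1612.08924.

\end{thebibliography}

\end{document}
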